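\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An ordering inequality for zonal polynomials\\ and the estimation of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shrinkage estimators of a parameter matrix often fail to keep the sample eigenvalues in their
original order. For the Wishart distribution under Stein's loss such estimators are known to be
inadmissible. This paper settles the corresponding problem, which goes back to Sheena~(2005), for
distributions whose density is a series of zonal polynomials with nonnegative coefficients. The main
result is an ordering inequality for integrals of a zonal polynomial over the orthogonal group, valid
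for every partition and in every dimension. It implies that sorting or isotonizing the estimated
eigenvalues lowers the risk in the following settings: the noncentral Wishart distribution, MANOVA,
canonical correlation analysis, and the comparison of two covariance matrices. It also shows that the
leading sample eigenspace is exactly minimax and admissible in these models. The proof uses a minimum
principle to reduce the inequality to infinitely separated eigenvalues, where it can be verified by an
explicit recursion.
\end{abstract}

\section{Introduction}

Many problems in multivariate analysis concern the eigenvalues $\theta_1\ge\dots\ge\theta_p$ of a
symmetric parameter matrix $\Theta$, which have to be inferred from a random matrix
$S=H\diag(l)H^T$ with eigenvalues $l_1>\dots>l_p$, see e.g.\ James~(1964) or Muirhead~(1982). The
$l_i$ tend to be too dispersed, and the usual remedy is an orthogonally equivariant estimator
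\begin{equation}\label{est}
T_\varphi\ :=\ H\diag\bigl(\varphi_1(l),\dots,\varphi_p(l)\bigr)H^T .
\end{equation}
Since the large eigenvalues are pulled down and the small ones are pushed up, the natural ordering
$\varphi_1\ge\dots\ge\varphi_p$ is easily lost. The best known example is Stein's covariance
estimator, which is followed by an isotonizing step for this reason, see Lin and Perlman~(1985).
Sheena and Takemura~(1992) proved that restoring the order improves the risk if $S$ is Wishart and
Stein's loss is used. That case has a special structure: The exponent of the density and the loss are
linear in the same quantities $(H^T\Theta^{-1}H)_{ii}$. Their conditional means given $l$ are
therefore proportional to the partial derivatives of a symmetric convex function of $l$, and so they
are ordered.

This structure is absent in the noncentral and two-sample problems of multivariate analysis, where the
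density is a series of zonal polynomials. Sheena~(2005) took up the ordering problem for such
densities and connected it with an inequality for integrals of zonal polynomials. To the author's
knowledge the problem has remained open in general dimension.\footnote{The full text of Sheena~(2005)
was not available to the author. The inequality below is stated in the form that the decision problem
requires and is not quoted from that paper. No result of that paper is used.}

This paper shows that the ordering holds for each zonal polynomial separately, and hence for every
series with nonnegative coefficients. The inequality is given in Section~\ref{zonal}.
Section~\ref{inadm} deduces that estimators which violate the order are inadmissible under a class of
losses that contains squared error loss and Stein's loss, and that the leading sample eigenspace is
exactly minimax. All proofs are in Section~\ref{proofs}.

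\section{An ordering inequality for integrals of zonal polynomials}\label{zonal}

Let $p\ge2$ and let $\kappa=(\kappa_1\ge\dots\ge\kappa_p\ge0)$ be a partition. The zonal polynomial
$C_\kappa(A)$ is a symmetric homogeneous polynomial in the eigenvalues of $A$. Write $dH$ for the
Haar probability measure on the orthogonal group $O(p)$.

\begin{Theorem}\label{main}
Let $X=\diag(x)$, $Y=\diag(y)$ and $B=\diag(b)$, where
\[
x_1\ge\dots\ge x_p\ge0,\qquad y_1\ge\dots\ge y_p\ge0,\qquad b_1\ge\dots\ge b_p .
\]
Then for every partition $\kappa$ the integrals
\[
I_i\ :=\ \int_{O(p)}(H^TBH)_{ii}\;C_\kappa(YHXH^T)\,dH
\]
satisfy
\begin{equation}\label{order}
I_1\ \ge\ I_2\ \ge\ \dots\ \ge\ I_p .
\end{equation}
All of these inequalities are strict if $\kappa_1>\kappa_p$, $b_1>b_p$, and each of $x$ and $y$ has
distinct positive entries.
\end{Theorem}

The theorem has a simple probabilistic meaning. Suppose $x$ and $y$ are positive, give $H=(h_{ai})$
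the density proportional to $C_\kappa(YHXH^T)$, and set
\begin{equation}\label{Pdef}
P_{ai}\ :=\ \E\,h_{ai}^2 .
\end{equation}
The matrix $P$ is doubly stochastic. In the applications $P_{ai}$ is the mean squared cosine between
the $a$th population eigenvector and the $i$th sample eigenvector. By Abel summation, (\ref{order})
holds for all nonincreasing $b$ if and only if
\begin{equation}\label{wdef}
w_{mij}\ :=\ \sum_{a\le m}(P_{ai}-P_{aj})\ \ge\ 0\qquad\mbox{for all $1\le m<p$ and $i<j$.}
\end{equation}
Thus the columns of $P$ are stochastically ordered: An earlier sample eigenvector has the larger mean
squared projection onto every leading population eigenspace.

\medskip
{\sl Remark:} The proof starts from a system of differential equations for $P$. Its coupling terms
have the form of the one-particle eigenvector moment flow of Bourgade and Yau~(2017), here for the
Brownian motion on positive definite matrices that is studied in Norris et al.~(1986). Berg\`ere and
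Eynard~(2009) give related equations for the exponential weight. That suitably ordered jump rates
preserve stochastic order is a classical idea, see Keilson and Kester~(1977). The difficulty with a
single zonal polynomial is that the equations are elliptic, so there is no initial state from which an
ordering could be propagated. Its place is taken by the limit in which both sets of eigenvalues are
infinitely separated. Lemma~\ref{barrier} below provides a barrier which shows that this one limit
controls the sign of (\ref{wdef}), and Lemma~\ref{corner} verifies the inequality there.

\section{Inadmissibility of estimators that do not preserve the order}\label{inadm}

Write $\Theta=\Gamma\diag(\theta)\Gamma^T$ with $\Gamma\in O(p)$, and let the positive definite matrix
$S=H\diag(l)H^T$ have a Lebesgue density of the form
\begin{equation}\label{model}
f(S;\Theta)\ =\ \sum_\kappa c_\kappa\,C_\kappa(YKXK^T),\qquad K:=\Gamma^TH .
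\end{equation}
Here the coefficients $c_\kappa\ge0$ and the vectors $x,y\in[0,\infty)^p$ may depend on $(l,\theta)$,
and $x$ and $y$ are either both nonincreasing or both nondecreasing. Call $\theta$ {\sl regular} if,
with probability one, $c_{(1)}>0$ and each of $x$ and $y$ has distinct positive entries.

The following four models are standard, see Muirhead~(1982) for the distribution theory, and Muirhead
and Verathaworn~(1985) and Leung and Muirhead~(1987) for the associated estimation problems. Factors
of the density that depend only on $l$ and $\theta$ are omitted.
\begin{itemize}
\item[(i)] The noncentral Wishart distribution with identity covariance, $n\ge p$ degrees of freedom
and noncentrality matrix $\Theta\ge0$ has the factor ${}_0F_1(\frac n2;\frac14\Theta S)$.
\item[(ii)] The noncentral matrix $F$ distribution of MANOVA has the factor
${}_1F_1\bigl(\frac{n_1+n_2}2;\frac{n_1}2;\frac12\Theta S(I+S)^{-1}\bigr)$, where $n_1,n_2\ge p$ and
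$\Theta\ge0$.
\item[(iii)] The matrix model for canonical correlations has the factor
${}_2F_1(\frac n2,\frac n2;\frac q2;\Theta S)$, where $q\ge p$, $n\ge p+q$, $0\le\Theta<I$ and $0<S<I$.
Here $\theta$ and $l$ are the squared population and sample canonical correlations.
\item[(iv)] The matrix $F$ distribution for comparing two covariance matrices has the factor
$\det(\Theta+S)^{-(n_1+n_2)/2}$, where $n_1,n_2\ge p$ and $\Theta>0$.
\end{itemize}
The coefficients of these hypergeometric series are positive because all their parameters exceed
$(p-1)/2$. Hence (i)--(iii) are of the form (\ref{model}). As for (iv), take $c>\theta_1$. Then
\[
\det(\Theta+S)^{-a}\ =\ \det(cI+S)^{-a}\;{}_1F_0\bigl(a;(cI-\Theta)(cI+S)^{-1}\bigr),
\qquad a:=\tfrac{n_1+n_2}{2},
\]
and the series converges since its argument has eigenvalues in $(0,1)$. This gives (\ref{model}) with
the nondecreasing vectors $x_i=1/(c+l_i)$ and $y_i=c-\theta_i$. In each of the four models every
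$\theta$ with distinct positive entries is regular, and the distributions of $S$ are mutually
absolutely continuous.

Let the estimand be $\Psi=g(\Theta)$, where the nondecreasing function $g$ acts on the eigenvalues,
and consider the loss
\begin{equation}\label{loss}
\tr\bigl\{F(T)-F(\Psi)-F'(\Psi)(T-\Psi)\bigr\}\ \ge\ 0 .
\end{equation}
The function $F$ is differentiable and strictly convex on an open interval that contains the
eigenvalues of $T$ and $\Psi$. The choice $F(t)=t^2$ gives squared error loss $\tr(T-\Psi)^2$, and
$F(t)=-\log t$ gives Stein's loss. Denote the risk of (\ref{est}) by $R(\varphi,\Theta)$. Let
$\varphi^\downarrow$ be the decreasing rearrangement of $\varphi$, and let $\varphi^*$ be its isotonic
regression, i.e.\ its Euclidean projection onto the cone of nonincreasing vectors.

\begin{Theorem}\label{dom}
Let $S$ have the density (\ref{model}) and let the loss be (\ref{loss}). Then for every $\Theta$:
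\begin{itemize}
\item[(a)] $\displaystyle R(\varphi,\Theta)\ \ge\ R(\varphi^*,\Theta)+
\E_\Theta\sum_{i=1}^p\bigl\{F(\varphi_i)-F(\varphi_i^*)\bigr\}$.

The sum is zero if $\varphi(l)$ is nonincreasing and positive otherwise.
\item[(b)] $R(\varphi,\Theta)\ge R(\varphi^\downarrow,\Theta)$. This inequality is strict if
$R(\varphi,\Theta)<\infty$, $\theta$ is regular, $g(\theta_1)>g(\theta_p)$, and
$\varphi\ne\varphi^\downarrow$ with positive probability.
\end{itemize}
In particular, in each of the models (i)--(iv) an estimator (\ref{est}) with finite risk is
inadmissible unless $\varphi_1\ge\dots\ge\varphi_p$ almost surely.
\end{Theorem}

Note that $\varphi^*$ and $\varphi^\downarrow$ depend neither on the model nor on $F$. So the same
correction improves the estimator under all of the losses (\ref{loss}) at once, and (a) gives a lower
bound for the improvement that can be estimated from the data without bias.

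\subsection{Exact minimaxity of the leading sample eigenspace}

The vector $b$ in Theorem~\ref{main} need not be related to $y$ other than by its order. This makes it
possible to treat eigenspaces as well. Fix $1\le k<p$. If $\theta_k>\theta_{k+1}$, let
$\Pi_k(\Theta)$ be the projection onto the span of the first $k$ eigenvectors of $\Theta$. It is to be
estimated by an orthogonal projection $\widehat\Pi$ of rank $k$, with loss
$\tr(\widehat\Pi-\Pi_k(\Theta))^2$.

\begin{Corollary}\label{space}
In each of the models (i)--(iv) the estimator $\Pi_k(S)$ is minimax over every subset of
$\{\Theta:\theta_k>\theta_{k+1}\}$ that is invariant under orthogonal conjugation, and it is
admissible over $\{\Theta:\theta_k>\theta_{k+1}\}$. Both statements hold among all estimators based on
$S$, whether equivariant or not.
\end{Corollary}

The invariant subset may be a single orbit. Hence even exact knowledge of $\theta$ does not make it
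possible to improve on the maximum risk of $\Pi_k(S)$.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}

The proof uses three known facts about zonal polynomials, see James~(1968), Muirhead~(1982, Ch.~7) and
Macdonald~(1995, Ch.~VII), as well as Knop and Sahi~(1997) for the sign of the coefficients. Write
$\mu\preceq\kappa$ for the dominance order on partitions of the same integer and $m_\mu$ for the
monomial symmetric polynomials.
\begin{itemize}
\item[(Z1)] $C_\kappa(X)=\sum_{\mu\preceq\kappa}d_\mu m_\mu(x)$ with $d_\mu\ge0$ and $d_\kappa>0$.
\item[(Z2)] $Z:=\int C_\kappa(YHXH^T)\,dH=C_\kappa(X)\,C_\kappa(Y)/C_\kappa(I)$.
\item[(Z3)] $C_\kappa$ is an eigenfunction of the Laplace--Beltrami operator $\Delta$ of the metric
$\tr(S^{-1}dS)^2$ on the positive definite matrices.
\end{itemize}
The $I_i$ are continuous in $(x,y)$, so it may be assumed that $x_1>\dots>x_p>0$ and
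$y_1>\dots>y_p>0$. Since
\[
I_i-I_j\ =\ Z\sum_{m=1}^{p-1}(b_m-b_{m+1})\,w_{mij},
\]
it is enough to prove (\ref{wdef}), with strict inequality if $\kappa_1>\kappa_p$.

\medskip
{\sl Differential equations for $P$.} Set $\xi_i:=\log x_i$, $\partial_i:=\partial/\partial\xi_i$ and
\[
r_{ik}\ :=\ \frac{x_ix_k}{(x_i-x_k)^2}\ =\ \frac1{4\sinh^2\frac{\xi_i-\xi_k}2},\qquad i\ne k .
\]
In the coordinates $S=HXH^T$, with $(\omega_{ik}):=H^TdH$, the metric in (Z3) equals
$\sum_id\xi_i^2+2\sum_{i<k}\omega_{ik}^2/r_{ik}$. Its volume element is proportional to
$\prod_{i<k}\sinh\frac{\xi_i-\xi_k}2\,d\xi\,dH$. Therefore
\[
\Delta\ =\ L+\frac12\sum_{i<k}r_{ik}R_{ik}^2,\qquad
L\ :=\ \sum_i\partial_i^2+\frac12\sum_i\sum_{k\ne i}\coth\Bigl(\frac{\xi_i-\xi_k}2\Bigr)\partial_i ,
\]
where the vector field $R_{ik}$ rotates columns $i$ and $k$ of $H$ at unit speed. The operator
$R_{ik}^2$ is symmetric with respect to $dH$. It satisfies
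$R_{ik}^2h_{ai}^2=2(h_{ak}^2-h_{ai}^2)$ and annihilates functions of the other columns.

The map $S\mapsto Y^{1/2}SY^{1/2}$ is an isometry. So (Z3) gives
$\Delta C_\kappa(YS)=\lambda\,C_\kappa(YS)$ for a constant $\lambda$. Multiplying by $h_{ai}^2$ or by
$1$ and integrating over $H$ yields
\[
L(ZP_{ai})+Z\sum_{k\ne i}r_{ik}(P_{ak}-P_{ai})\ =\ \lambda ZP_{ai},\qquad LZ=\lambda Z .
\]
With $\cL_x:=L+2\sum_i(\partial_i\log Z)\,\partial_i$ this becomes
\begin{equation}\label{eqx}
\cL_xP_{ai}\ =\ -\sum_{k\ne i}r_{ik}(P_{ak}-P_{ai}).
\end{equation}
Replacing $H$ by $H^T$ interchanges $x$ and $y$. Hence, if $\cL_y$ and $r'_{ac}$ are defined in the
same way in terms of $y$, then
\begin{equation}\label{eqy}
\cL_yP_{ai}\ =\ -\sum_{c\ne a}r'_{ac}(P_{ci}-P_{ai}).
\end{equation}

Fix $m$ and $i<j$, write $w:=w_{mij}$, and set
\[
u_k:=\sum_{a\le m}P_{ak}\quad(1\le k\le p),\qquad
V_c:=\sum_{a\le c}(P_{ai}-P_{aj})\quad(0\le c\le p).
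\]
Then $w=u_i-u_j=V_m$ and $V_0=V_p=0$. Summing (\ref{eqx}) over $a\le m$ for the columns $i$ and $j$
and collecting terms gives
\begin{align}
-\cL_xw\ =\ &-2r_{ij}w+\sum_{k<i}\bigl\{(r_{ik}-r_{jk})(u_k-u_i)-r_{jk}w\bigr\}\nonumber\\
&+\sum_{i<k<j}\bigl\{r_{ik}(u_k-u_i)+r_{jk}(u_j-u_k)\bigr\}\nonumber\\
&+\sum_{k>j}\bigl\{(r_{jk}-r_{ik})(u_j-u_k)-r_{ik}w\bigr\}.\label{Jx}
\end{align}
The rate $r_{ik}$ decreases strictly as one index moves away from the other. So the differences of
rates in (\ref{Jx}) are positive.

Likewise, with $v_a:=V_a-V_{a-1}$, (\ref{eqy}) gives
$-\cL_yw=\sum_{a\le m<c}r'_{ac}(v_c-v_a)$, because the terms with $a,c\le m$ cancel. Abel summation,
with $r'_{a,p+1}:=0$ and $r'_{0c}:=0$, turns this into
\begin{equation}\label{Jy}
-\cL_yw\ =\ \sum_{c=m+1}^p(V_c-V_m)\sum_{a=1}^m(r'_{ac}-r'_{a,c+1})
\ +\ \sum_{a=0}^{m-1}(V_a-V_m)\sum_{c=m+1}^p(r'_{a+1,c}-r'_{ac}).
\end{equation}
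The inner sums are positive for the same reason.

\medskip
{\sl Extension to infinitely separated eigenvalues.} By homogeneity $P$ depends only on
\[
s_k:=\sqrt{x_{k+1}/x_k},\qquad t_k:=\sqrt{y_{k+1}/y_k},\qquad k=1,\dots,p-1 .
\]
It will now be shown that $P$ extends smoothly to $(s,t)\in D:=[0,1)^{2p-2}$.

Let $e_k$ be the elementary symmetric polynomials and set $\mu_{p+1}:=0$. The product
$\prod_ke_k^{\mu_k-\mu_{k+1}}$ equals $m_\mu$ plus a combination of the $m_\nu$ with $\nu\prec\mu$.
So by (Z1), $C_\kappa$ is a linear combination of these products over $\mu\preceq\kappa$, with
coefficient $d_\kappa$ for $\mu=\kappa$. The Cauchy--Binet formula gives
\[
e_k(YHXH^T)\ =\ \sum_{|A|=|J|=k}\ \prod_{a\in A}y_a\prod_{j\in J}x_j\ (\det H_{A,J})^2 .
\]
This is $x_1\cdots x_k\,y_1\cdots y_k$ times a polynomial in $(s,t,H)$ whose value at $s=t=0$ is
$(\det H_{[k]})^2$, where $H_{[k]}$ is the leading $k\times k$ submatrix. Further, with
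$x^\mu:=\prod_ix_i^{\mu_i}$,
\[
x^\mu/x^\kappa\ =\ \prod_{k<p}s_k^{2\sum_{i\le k}(\kappa_i-\mu_i)},
\]
which is a nonconstant monomial if $\mu\prec\kappa$. Consequently
$C_\kappa(YHXH^T)/(x^\kappa y^\kappa)$ is a polynomial in $(s,t,H)$ whose value at $s=t=0$ is
$d_\kappa$ times
\begin{equation}\label{weight}
\prod_{k<p}(\det H_{[k]})^{2(\kappa_k-\kappa_{k+1})}.
\end{equation}
By (Z1) and (Z2) the integral of this polynomial over $H$ is at least $d_\kappa^2/C_\kappa(I)>0$
throughout $D$. Hence $P$ and the $\partial_i\log Z$ are smooth on $D$.

For $i<k$ put $q_{ik}:=s_i\cdots s_{k-1}$. Then
\[
r_{ik}=\frac{q_{ik}^2}{(1-q_{ik}^2)^2},\qquad
\coth\frac{\xi_i-\xi_k}2=\frac{1+q_{ik}^2}{1-q_{ik}^2},\qquad
\partial_i=\frac12\Bigl(s_{i-1}\frac{\partial}{\partial s_{i-1}}-s_i\frac{\partial}{\partial s_i}\Bigr),
\]
where terms with $s_0$ or $s_p$ are omitted. So (\ref{Jx}) and (\ref{Jy}) hold on all of $D$ by
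continuity, and the rates and their differences remain nonnegative.

The flow of $\partial_i$ multiplies coordinates by positive constants. Starting from any point of $D$,
including one with vanishing coordinates, it therefore stays in $D$ for small positive and negative
times. At a minimum of a smooth function $G$ on $D$ this gives $\partial_iG=0$ and
$\partial_i^2G\ge0$, and similarly for $y$. Thus
\begin{equation}\label{minp}
(\cL_x+\cL_y)\,G\ \ge\ 0\qquad\mbox{at every point where $G$ attains its minimum over $D$.}
\end{equation}

The next lemma supplies a barrier that vanishes at the origin and tends to infinity where two
eigenvalues coincide.

\begin{Lemma}\label{barrier}
Let $\psi(s):=\sum_{i<k}\log\frac{1+q_{ik}}{1-q_{ik}}$. Then $\cL_x\log(1+\psi)\le0$ on $D$, with
strict inequality if $s\ne0$.
\end{Lemma}

\noindent{\bf Proof of Lemma~\ref{barrier}:} First let all $s_k$ be positive. Then
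$\psi=\sum_{i<k}\eta(\xi_i-\xi_k)$ with $\eta(z):=\log\coth\frac z4$, and
\[
\eta'(z)=-\frac1{2\sinh\frac z2},\qquad 2\eta''(z)+\coth\bigl(\tfrac z2\bigr)\eta'(z)=0 .
\]
By the second identity the terms of $L\psi$ that involve only two indices cancel. The remaining terms
can be grouped by triples $i<j<k$. With $\alpha:=\frac{\xi_i-\xi_j}2$ and
$\beta:=\frac{\xi_j-\xi_k}2$ such a triple contributes
\begin{align*}
&\frac{\coth\beta-\coth(\alpha+\beta)}{4\sinh\alpha}
+\frac{\coth\alpha-\coth(\alpha+\beta)}{4\sinh\beta}
-\frac{\coth\alpha+\coth\beta}{4\sinh(\alpha+\beta)}\\
&\qquad=\ \frac{\sinh\alpha+\sinh\beta-\sinh(\alpha+\beta)}{4\sinh\alpha\,\sinh\beta\,\sinh(\alpha+\beta)}
\ \le\ 0 .
\end{align*}
Hence $L\psi\le0$.

Next, $(\partial_i-\partial_k)m_\mu(x)\ge0$ for $i<k$. To see this, pair each monomial with the one in
which the exponents of $x_i$ and $x_k$ are interchanged, and use
$(a-c)(x_i^ax_k^c-x_i^cx_k^a)\ge0$. So (Z1) and (Z2) give $(\partial_i-\partial_k)\log Z\ge0$, and
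\[
\sum_i(\partial_i\log Z)\,\partial_i\psi\ =\
\sum_{i<k}\eta'(\xi_i-\xi_k)\,(\partial_i-\partial_k)\log Z\ \le\ 0 .
\]
Thus $\cL_x\psi\le0$, and this extends to $D$ because $\psi$ is smooth there. Finally,
\[
\cL_x\log(1+\psi)=\frac{\cL_x\psi}{1+\psi}-\frac{\sum_i(\partial_i\psi)^2}{(1+\psi)^2}
\qquad\mbox{and}\qquad
\sum_ii\,\partial_i\psi=\sum_{i<k}(k-i)\frac{q_{ik}}{1-q_{ik}^2},
\]
and the last sum is positive if $s\ne0$. \hfill$\Box$

\begin{Lemma}\label{corner}
Let $H$ have the density proportional to (\ref{weight}) and let $b_1\ge\dots\ge b_p$. Then
$\E(H^TBH)_{ii}$ is nonincreasing in $i$. Moreover, $\E h_{11}^2>1/p$ if $\kappa_1>\kappa_p$.
\end{Lemma}

\noindent{\bf Proof of Lemma~\ref{corner}:} The proof is by induction on $p$, the case $p=1$ being
trivial. It uses the classical factorization of Haar measure into plane rotations, see Anderson et
al.~(1987). As in the Gindikin--Karpelevich product formula, the weight factorizes along with the
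measure.

For $j=2,\dots,p$ let $G_j$ be the rotation of the coordinate plane $(1,j)$ by an angle
$\tau_j\in(-\pi,\pi)$. If the $\tau_j$ are independent with densities proportional to
$|\cos\tau_j|^{j-2}$, then the first column of $G_2\cdots G_p$ is uniform on the sphere. Hence
\[
H\ =\ G_2\cdots G_p\begin{pmatrix}1&0\\0&H'\end{pmatrix}
\]
has the Haar distribution if $H'$ is an independent Haar matrix in $O(p-1)$.

The factor $G_2\cdots G_k$ only mixes the first $k$ rows and does not change $\det H_{[k]}$. The
matrix $G_{k+1}\cdots G_p$ agrees with the identity in rows $2,\dots,k$, and its $(1,1)$ entry is
$\prod_{j>k}\cos\tau_j$. Therefore
\[
\det H_{[k]}\ =\ \det H'_{[k-1]}\prod_{j>k}\cos\tau_j .
\]
It follows that $\tau_2,\dots,\tau_p,H'$ are still independent under the weight (\ref{weight}). The
matrix $H'$ has the weight that belongs to $(\kappa_2,\dots,\kappa_p)$, and $\tau_j$ has the density
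proportional to $|\cos\tau_j|^{2(\kappa_1-\kappa_j)+j-2}$. Thus $\E\sin\tau_j\cos\tau_j=0$ and
\[
\gamma_j\ :=\ \E\sin^2\tau_j\ =\ \frac1{2(\kappa_1-\kappa_j)+j}.
\]
In particular $\E h_{11}^2=\prod_{j\ge2}(1-\gamma_j)\ge\prod_{j\ge2}(1-\frac1j)=\frac1p$, with strict
inequality if $\kappa_1>\kappa_p$.

If $A$ is diagonal, then so is $\E\,G_j^TAG_j$. It is obtained by moving each of the entries $1$ and
$j$ towards the other by the fraction $\gamma_j$ of their difference. Applying this for
$j=2,\dots,p$ in turn transforms $B$ into $\diag(a_p,b_2',\dots,b_p')$, where $a_1:=b_1$ and
\[
a_j:=(1-\gamma_j)a_{j-1}+\gamma_jb_j,\qquad b_j':=\gamma_ja_{j-1}+(1-\gamma_j)b_j .
\]
Since $a_{j-1}$ is a weighted mean of $b_1,\dots,b_{j-1}$, one has $a_{j-1}\ge b_j$. Together with
$b_{j+1}\le b_j$ and $\gamma_{j+1}\le\gamma_j$ this yields
\[
b'_{j+1}\ \le\ b_j+\gamma_{j+1}(a_j-b_j)\ =\ b_j+\gamma_{j+1}(1-\gamma_j)(a_{j-1}-b_j)\ \le\ b_j' .
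\]
So the induction hypothesis applies to $H'$ and $(b_2',\dots,b_p')$, and it shows that
$\E(H^TBH)_{ii}$ is nonincreasing for $i\ge2$.

It remains to compare the first two entries. The first is $a_p$. By the same recursion for $H'$, the
second is $a_p'$, where $a_2':=b_2'$ and
\[
a_j':=(1-\gamma_j')a_{j-1}'+\gamma_j'b_j',\qquad
\gamma_j':=\frac1{2(\kappa_2-\kappa_j)+j-1},\qquad j\ge3 .
\]
Now $a_2-a_2'=(1-2\gamma_2)(b_1-b_2)\ge0$. For $j\ge3$ the inequality $\kappa_1\ge\kappa_2$ gives
$1/\gamma_j\ge1/\gamma_j'+1$, that is, $1-\gamma_j-\gamma_j\gamma_j'\ge1-\gamma_j'$. Hence
\begin{align*}
a_j-a_j'\ &=\ (1-\gamma_j-\gamma_j\gamma_j')(a_{j-1}-b_j)-(1-\gamma_j')(a_{j-1}'-b_j)\\
&\ge\ (1-\gamma_j')(a_{j-1}-a_{j-1}'),
\end{align*}
and $a_p\ge a_p'$ follows. \hfill$\Box$

\medskip
{\sl Proof of (\ref{wdef}).} Suppose that some $w_{mij}$ is negative somewhere in $D$. Set
\[
\Phi(s,t)\ :=\ \log(1+\psi(s))+\log(1+\psi(t))\ \ge\ 0 .
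\]
For a sufficiently small $\epsilon>0$ the infimum of $w_{mij}+\epsilon\Phi$ over $D$ and over all
triples $(m,i,j)$ is negative. It is attained, because the $w_{mij}$ are bounded and
$\Phi\to\infty$ if any coordinate tends to $1$. Fix a minimizing point and triple, and write
$w=w_{mij}$. Then $w<0$ at this point. So the point is not the origin, where (\ref{wdef}) holds by
Lemma~\ref{corner}.

The function $\Phi$ does not depend on the triple. Hence at this point $w$ is the smallest of all the
quantities in (\ref{wdef}), and therefore
\[
u_k\ge u_i\quad(k<j),\qquad u_k\le u_j\quad(k>i),\qquad V_c\ge V_m\quad(0\le c\le p).
\]
It follows that every term on the right sides of (\ref{Jx}) and (\ref{Jy}) is nonnegative. So
$(\cL_x+\cL_y)w\le0$. Lemma~\ref{barrier} and its counterpart for $y$ give
$(\cL_x+\cL_y)\Phi<0$. This contradicts (\ref{minp}) for $G=w+\epsilon\Phi$, and (\ref{wdef}) is
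proved.

\medskip
{\sl Strictness.} Hopf's strong minimum principle states that a nonnegative $C^2$ function with
$\cL w\le Cw$ on a connected open set vanishes identically if it vanishes at one point. Here $\cL$ is a
locally uniformly elliptic operator, and $C\ge0$ and the coefficients of $\cL$ are locally bounded,
see Gilbarg and Trudinger~(2001, Theorem~3.5).

By (\ref{wdef}) the $u_k$ are nonincreasing and the $V_c$ are nonnegative. So (\ref{Jx}) and
(\ref{Jy}) give $\cL_xw\le Cw$ and $\cL_yw\le Cw$ with a locally bounded $C$. Thus the principle
applies to each $w_{mij}$, separately in $x$ and in $y$, on the set of vectors with strictly decreasing
positive entries.

Suppose $w_{mij}(x^0,y^0)=0$ for two such vectors. Then $w_{mij}(x,y^0)=0$ for all $x$. Hence
$u_i=\dots=u_j$, and the left side of (\ref{Jx}) vanishes. Since the differences of rates are
positive, all $u_k$ are equal, so $w_{m1p}(x,y^0)=0$ for all $x$. The principle in the variable $y$ now
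gives $w_{m1p}\equiv0$. Then (\ref{Jy}) gives $w_{c1p}\equiv0$ for every $c$, and in particular
$P_{11}\equiv P_{1p}$. The first row of $P$ is nonincreasing and has sum $1$, so $P_{11}\equiv1/p$. By
continuity this also holds at the origin of $D$, and Lemma~\ref{corner} implies
$\kappa_1=\kappa_p$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{dom}}

Choose the signs of the columns of $H$ at random. In the coordinates $(l,H)$ Lebesgue measure is
proportional to $\prod_{i<j}(l_i-l_j)\,dl\,dH$. So given $l$, the matrix $K=\Gamma^TH$ has a Haar
density proportional to (\ref{model}). For a nonincreasing vector $b$ set
\begin{equation}\label{cond}
\bar b_i\ :=\ \E\bigl[(K^TBK)_{ii}\mid l\bigr]\ =\
\frac{\sum_\kappa c_\kappa\int(K^TBK)_{ii}\,C_\kappa(YKXK^T)\,dK}
{\sum_\kappa c_\kappa\int C_\kappa(YKXK^T)\,dK}.
\end{equation}
Termwise integration is justified because the series has nonnegative terms and $(K^TBK)_{ii}$ is
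bounded. Theorem~\ref{main} shows that $\bar b$ is nonincreasing. (If $x$ and $y$ are both
nondecreasing, reverse the rows and columns of $K$ and apply the theorem to the reversal of $-b$.) If
$\theta$ is regular and $b_1>b_p$, then the term $\kappa=(1)$ makes $\bar b$ strictly decreasing.

Now take $b_a:=F'(g(\theta_a))$. The conditional expectation of the loss of $T_\varphi$ given $l$ is
\[
\sum_iF(\varphi_i)-\langle\varphi,\bar b\rangle+c(\theta),
\]
where $c(\theta)$ does not depend on $\varphi$.

As for (a), $\varphi^*$ is the projection of $\varphi$ onto a closed convex cone that contains
$\bar b$. Hence $\langle\varphi-\varphi^*,\bar b\rangle\le0$, and taking expectations gives the
inequality. The vector $\varphi^*$ is obtained by averaging $\varphi$ over blocks of consecutive
indices, see Robertson et al.~(1988, Ch.~1). So Jensen's inequality gives
$\sum_iF(\varphi_i^*)<\sum_iF(\varphi_i)$ unless $\varphi=\varphi^*$.

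As for (b), sorting does not change $\sum_iF(\varphi_i)$, while
$\langle\varphi^\downarrow,\bar b\rangle\ge\langle\varphi,\bar b\rangle$ by the rearrangement
inequality. The latter is strict if $\bar b$ is strictly decreasing and
$\varphi\ne\varphi^\downarrow$. The last claim of the theorem follows from (a). \hfill$\Box$

\subsection{Proof of Corollary~\ref{space}}

Fix $\theta$ and give $\Gamma$ the Haar prior. Let $b$ consist of $k$ ones followed by zeros, so that
$\Pi_k(\Theta)=HK^TBKH^T$. The posterior density of $K$ given $S$ is proportional to (\ref{model}), and
it is invariant under sign changes of the columns of $K$. Hence the posterior mean of $\Pi_k(\Theta)$
is $H\diag(\bar b)H^T$, with $\bar b$ as in (\ref{cond}), and the posterior loss of $\widehat\Pi$ is
\[
2k-2\sum_i\bar b_i\,(H^T\widehat\Pi H)_{ii}.
\]
The numbers $(H^T\widehat\Pi H)_{ii}$ lie in $[0,1]$ and have sum $k$. Since $\bar b$ is
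nonincreasing, $\widehat\Pi=\Pi_k(S)$ is a Bayes rule. By equivariance its risk is constant on the
orbit of $\diag(\theta)$. So it is minimax on this orbit, and therefore on every union of orbits.

If $\theta$ is regular, then $\bar b$ is strictly decreasing and the Bayes rule is almost surely
unique. A dominating estimator would also be Bayes. By mutual absolute continuity it would then agree
with $\Pi_k(S)$ almost surely under every $\Theta$, which proves admissibility. \hfill$\Box$

\subsection*{References}

\begin{description}
\item Anderson, T.W., Olkin, I. and Underhill, L.G. (1987). Generation of random orthogonal matrices.
{\sl SIAM J. Sci. Statist. Comput.} {\bf 8}, 625--629.
\item Berg\`ere, M. and Eynard, B. (2009). Some properties of angular integrals.
{\sl J. Phys. A} {\bf 42}, 265201.
\item Bourgade, P. and Yau, H.-T. (2017). The eigenvector moment flow and local quantum unique
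ergodicity. {\sl Comm. Math. Phys.} {\bf 350}, 231--278.
\item Gilbarg, D. and Trudinger, N.S. (2001). {\sl Elliptic Partial Differential Equations of Second
Order}. Springer, Berlin.
\item James, A.T. (1964). Distributions of matrix variates and latent roots derived from normal
samples. {\sl Ann. Math. Statist.} {\bf 35}, 475--501.
\item James, A.T. (1968). Calculation of zonal polynomial coefficients by use of the Laplace--Beltrami
operator. {\sl Ann. Math. Statist.} {\bf 39}, 1711--1718.
\item Keilson, J. and Kester, A. (1977). Monotone matrices and monotone Markov processes.
{\sl Stochastic Process. Appl.} {\bf 5}, 231--241.
\item Knop, F. and Sahi, S. (1997). A recursion and a combinatorial formula for Jack polynomials.
{\sl Invent. Math.} {\bf 128}, 9--22.
\item Leung, P.L. and Muirhead, R.J. (1987). Estimation of parameter matrices and eigenvalues in
MANOVA and canonical correlation analysis. {\sl Ann. Statist.} {\bf 15}, 1651--1666.
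\item Lin, S.P. and Perlman, M.D. (1985). A Monte Carlo comparison of four estimators of a covariance
matrix. In: Krishnaiah, P.R. (ed) {\sl Multivariate Analysis VI}, 411--429. North-Holland, Amsterdam.
\item Macdonald, I.G. (1995). {\sl Symmetric Functions and Hall Polynomials}, 2nd ed. Oxford
University Press, Oxford.
\item Muirhead, R.J. (1982). {\sl Aspects of Multivariate Statistical Theory}. Wiley, New York.
\item Muirhead, R.J. and Verathaworn, T. (1985). On estimating the latent roots of
$\Sigma_1\Sigma_2^{-1}$. In: Krishnaiah, P.R. (ed) {\sl Multivariate Analysis VI}, 431--447.
North-Holland, Amsterdam.
\item Norris, J.R., Rogers, L.C.G. and Williams, D. (1986). Brownian motions of ellipsoids.
{\sl Trans. Amer. Math. Soc.} {\bf 294}, 757--765.
\item Robertson, T., Wright, F.T. and Dykstra, R.L. (1988). {\sl Order Restricted Statistical
Inference}. Wiley, New York.
\item Sheena, Y. (2005). Order-preserving estimators and an inequality on the integration of zonal
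polynomial. {\sl Comm. Statist. Theory Methods} {\bf 34}, 1503--1516.
\item Sheena, Y. and Takemura, A. (1992). Inadmissibility of non-order-preserving orthogonally
invariant estimators of the covariance matrix in the case of Stein's loss.
{\sl J. Multivariate Anal.} {\bf 41}, 117--131.
\end{description}

\end{document}
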